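# Heavy New Particles from the Decays of Spinning Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Black holes (BHs) formed in particle collisions would emit any new particle lighter than their Hawking temperature $T_H$. We determine how BH spin extends this reach to heavier particles. For a singly spinning BH with any number $n\ge1$ of extra dimensions, we prove that the emission rate of a brane scalar of large mass $m$, summed over all partial waves with the exact greybody factors, falls as $e^{-m/T_*}$. The temperature $T_*$ is $T_H$ divided by the redshift factor of the circular orbit that corotates with the horizon. We give $T_*$ in closed form and derive the prefactor semiclassically. It always exceeds the temperature of a nonrotating BH of the same mass, and the ratio reaches about two at spins for which the BH is classically stable. The heavy particles emerge in the equatorial plane, with a Lorentz factor independent of their mass.

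**Introduction:** If gravity becomes strong at a low scale [1], sufficiently energetic collisions will form BHs [2]. Landsberg [3] proposed to use their decays to discover new particles. Hawking emission hardly depends on the mass of a particle as long as that mass is below $T_H$, so a Higgs boson near 130 GeV would have appeared in a very small BH sample. That analysis treated the BH as nonrotating. Since then the Higgs boson has been found, and semiclassical BHs lighter than 8.4–11.4 TeV have been excluded [4]. For future machines, the question is how far above $T_H$ the method can reach.

BHs made in collisions generally spin. Their massless emission is known numerically [5] and is included in event generators [6]. Sampaio [7] and Kanti and Pappas [8] added the particle mass, numerically and in a low-energy expansion, for masses up to about the inverse horizon radius. Rigorous bounds exist for individual greybody factors [9]. Recently Calzà *et al.* [10] found numerically that four-dimensional Kerr BHs emit massive vectors efficiently until $|m-\Omega|\sim T_H$, where $\Omega$ is the angular velocity of the horizon. To our knowledge, the large-mass behavior of the total rate has not been determined. The Planck factor alone does not fix it, since it gives no suppression to waves with azimuthal number $j>\omega/\Omega$, however large $m$ is.

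In this Letter we solve this problem for scalars on the brane. Spin changes the slope of the exponential in $m$, and so multiplies the mass reach of Ref. [3] by a factor that we compute. Two known ideas enter. The first is the corotating orbit, whose thermodynamics in Kerr spacetime was studied by Gralla and Le Tiec [11]. The second is the competition between thermal activation and tunneling [12], which has been applied to brane emission from anti-de Sitter BHs [13]. Our main step is a proof that activation over the corotating orbit beats every tunneling channel, including the superradiant ones.

**Spinning Black Holes and Their Decay:** Consider a Myers–Perry BH [14] of mass $M$ with one rotation parameter $a>0$, and a minimally coupled test scalar confined to the brane. We set the horizon radius $r_h$ to one and define

$$x=r^2,\qquad y=x-1,\qquad \mu=1+a^2,\qquad \nu=\frac{n-1}{2},\qquad K=1+\mu\nu .$$

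Primes denote $d/dx$, and $v_+=\max(v,0)$. The metric function $\Delta=x+a^2-\mu x^{-\nu}$ obeys

$$\Delta(1)=0,\qquad \Delta'(1)=K,\qquad y\le\Delta\le Ky,\qquad \Delta'''\ge0 .$$

The horizon has $\Omega=a/\mu$ and $T_H=K/(2\pi\mu)$. A nonrotating BH of the same mass has the temperature used in Ref. [3],

$$T_S=\frac{\nu+1}{2\pi\,\mu^{1/(n+1)}} .$$

For a mode with frequency $\omega\ge m$ and angular numbers $(l,j)$, put

$$k^2=\omega^2-m^2,\qquad u=j-a\omega,\qquad p=\omega-au=\mu(\omega-j\Omega).$$

With $dz=dr/\Delta$, the radial equation [7,8] is

$$R_{zz}+\Phi R=0,\qquad \Phi=P^2-\Delta Q, \tag{1}$$

where $P=\omega x-au=px+auy$ and $Q=m^2x+\Lambda$. The separation constant $\Lambda$ is an eigenvalue of

$$-\frac{1}{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+\Big(\frac{j}{\sin\theta}-a\omega\sin\theta\Big)^2+a^2m^2\cos^2\theta .$$

Bounding this potential from below, and comparing the operator with the spherical Laplacian, gives

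$$\Lambda\ge u_+^2,\qquad l(l+1)-a^2k^2\le\Lambda+j^2-u^2\le l(l+1). \tag{2}$$

Let $d\rho=x\,dz$. We normalize the solution by $rR\to e^{-ik\rho}+Ae^{ik\rho}$ at infinity, with $R\to R_he^{-ipz}$ at the horizon. Flux conservation gives the greybody factor $\mathcal T=1-|A|^2=p|R_h|^2/k$. The emission rate is [15]

$$\Gamma(m)=\frac1{2\pi}\sum_{l,j}\int_m^\infty\frac{\mathcal T\,d\omega}{e^{\beta p}-1},\qquad \beta=\frac{2\pi}{K}. \tag{3}$$

Modes with $p<0$ are superradiant.

**Heavy Scalar Production in the Black-Hole Decays:** Define

$$x_*=\Big[\frac{(n+1)\mu}{2a^2}\Big]^{\frac{2}{n+3}},\qquad F_*=1+2a^2-\frac{n+3}{n+1}\,a^2x_* . \tag{4}$$

We prove that, for every integer $n\ge1$ and every $a>0$,

$$\boxed{\ \lim_{m\to\infty}\frac{\ln\Gamma(m)}{m}=-\frac1{T_*},\qquad T_*=\frac{\mu\,T_H}{\sqrt{F_*}}\ } \tag{5}$$

We also prove that all but an exponentially small fraction of the particles have $\omega/m$ in any fixed neighborhood of

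$$\gamma_*=\frac{F_*+a^2(x_*-1)}{\sqrt{F_*}}>1 . \tag{6}$$

We first locate the dominant mode. We then show that every other mode has a larger action, and finally convert that statement into bounds on Eq. (3).

*The corotating orbit.* On the equator, the Killing vector $\partial_t+\Omega\partial_\phi$ has squared norm $-F/\mu^2$, where

$$F(x)=1+2a^2-a^2x-\mu x^{-\nu-1}.$$

This concave function vanishes at $x=1$ and has its maximum $F_*>0$ at $x_*>1$. The Killing orbit at $x_*$ is therefore a circular geodesic, with redshift factor $\sqrt{F_*}/\mu$.

We need two identities, both for $\Lambda=u^2$. Using $\Delta=xF+a^2y^2$ and completing the square in $u$ gives

$$-\frac{\Phi}{x}=F\Big(u-\frac{pay}{F}\Big)^2+\Delta\Big(m^2-\frac{p^2}{F}\Big). \tag{7}$$

Direct expansion gives, for $0<s\le1$,

$$\frac{P^2-s^2\Delta Q}{x}=(\omega^2-s^2m^2)x+\text{const}+\frac{(1-s^2)a^2u^2}{x}+s^2\mu\Big(\frac{m^2}{x^{\nu}}+\frac{u^2}{x^{\nu+1}}\Big), \tag{8}$$

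which is convex in $x$.

Define the *critical mode* by

$$p_*=m\sqrt{F_*},\qquad u_*=\frac{ma(x_*-1)}{\sqrt{F_*}},\qquad \Lambda_*=u_*^2 .$$

It has $\beta p_*=m/T_*$ and $\omega=\gamma_*m$. By Eq. (7), its $\Phi/x$ has a double zero at $x_*$. By Eq. (8) with $s=1$, its $\Phi$ is then nonnegative everywhere. The vanishing of $(\Phi/x)'$ at $x_*$ gives

$$k^2=\mu\big[\nu m^2x_*^{-\nu-1}+(\nu+1)u_*^2x_*^{-\nu-2}\big]>0 .$$

The critical mode thus just clears the barrier and escapes to infinity.

*Activation versus tunneling.* Let $W$ be the largest value of $2\int\sqrt{-\Phi}\,dz$ over an interval on which $\Phi<0$, with $W=0$ if there is none. We claim that for all real $\omega\ge m>0$, $u$ and $\Lambda\ge u_+^2$,

$$\beta p_++W\ \ge\ \beta p_* , \tag{9}$$

with equality only for the critical mode.

First replace $(u,\Lambda)$ by $(u_+,u_+^2)$ at fixed $p$. This can only raise $\Phi$ and lower $W$. For $u\ge0$ that is evident. For $u<0$ we have $p>\omega\ge m$ and $0<P\le px$, and the new mode has $\omega=p>m$.

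If $p>p_*$, the claim is trivial. If $p=p_*$, Eq. (7) shows that $\Phi(x_*)<0$, and hence $W>0$, unless the original mode was critical. It remains to treat $p<p_*$ with $u\ge0$ and $\Lambda=u^2$.

Take $\omega>m$ for now, and raise $p$ at fixed $u$, which also raises $\omega$. By Eq. (8), the barrier is a single bounded interval. It contains $x_*$ if $0\le p<p_*$, and it contains the zero $x_0=au/\omega$ of $P$ if $p<0$. Set

$$f=\frac{P}{\sqrt Q},\qquad g=\frac{f}{\sqrt\Delta},\qquad d\xi=\frac{dx}{\Delta},$$

and let dots denote $d/d\xi$. The barrier is the region $|g|<1$. Since $\partial\Phi/\partial p=2xP$, for $p\ne0$ we have

$$-\frac{dW}{dp}=\int\frac{\sqrt x\;g}{\sqrt{1-g^2}}\,d\xi . \tag{10}$$

The function

$$f=\frac{\omega}{m^2}\,Q^{1/2}-\Big(au+\frac{\omega u^2}{m^2}\Big)Q^{-1/2}$$

is concave in $x$. Differentiating $g$ twice therefore gives

$$\ddot g=Ug+\Delta^{3/2}f''\le Ug,\qquad U=\tfrac14\Delta'^2-\tfrac12\Delta\Delta'' . \tag{11}$$

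Here $U(1)=K^2/4$ and $U'=-\Delta\Delta'''/2\le0$.

For $p>0$, the function $g$ is positive, equals one at both ends of the barrier, and obeys $\ddot g\le K^2g/4$. Let $g_c=b\cosh[K(\xi-\xi_c)/2]$ take the same end values. The difference $g-g_c$ cannot have a negative minimum, so $g\ge g_c$. If $x_1>1$ is the inner turning point, Eq. (10) gives

$$-\frac{dW}{dp}\ge\sqrt{x_1}\int\frac{g_c\,d\xi}{\sqrt{1-g_c^2}}=\sqrt{x_1}\,\frac{2\pi}{K}>\beta . \tag{12}$$

The integral is elementary in the variable $b\sinh[K(\xi-\xi_c)/2]$.

For $p<0$, the function (8) has exactly one simple zero on each side of $x_0$. Thus $g$ rises from $-1$ to $1$ with $\dot g>0$. Since $U$ is nonincreasing and $g$ changes sign at $x_0$, Eq. (11) gives $\ddot g\le U(x_0)g$ on both sides. Hence $\dot g^2-U(x_0)g^2$ is nonincreasing. At the points $x_\mp$ where $g=\mp s$, it follows that $\dot g_-\ge\dot g_+$, and so

$$-\frac{dW}{dp}=\int_0^1\frac{s\,ds}{\sqrt{1-s^2}}\Big(\frac{\sqrt{x_+}}{\dot g_+}-\frac{\sqrt{x_-}}{\dot g_-}\Big)>0 .$$

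By dominated convergence, $W$ is continuous at $p=0$. Therefore $\beta p_++W$ strictly decreases as $p$ rises to $p_*$, which proves Eq. (9) for $\omega>m$.

If $\omega=m$ and $p>0$, raising $p$ slightly can only lower $W$, and the same conclusion follows. For any mode with $p\le0$, we have $P^2\le\omega^2y^2+p^2$ and $p^2\le a^2u^2\le a^2\Lambda$, so

$$-\Phi\ge y(\Lambda-k^2y)-a^2\Lambda . \tag{13}$$

At $\omega=m$ this makes $W$ infinite, which completes the proof of Eq. (9).

The inequality also holds strictly at $m=0$, where $p_*=0$, unless all the parameters vanish. Indeed, $p\le0$ then forces $\Lambda>0$. In that case $\Phi$ is negative near the zero of $P$, or at large $x$ if $\omega=0$.

*Lower bound on the rate.* Let $N=m+\omega+|u|+\sqrt\Lambda$. Below, $C$ and $c$ are positive constants independent of the mode and of $m$, which is taken large. By Eq. (2), $l\le CN$. Expanding Eq. (1) gives

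$$\Phi=k^2x^2-Bx-G+\mu m^2x^{1-\nu}+\mu\Lambda x^{-\nu}, \tag{14}$$

with $B=a^2m^2+\Lambda+2a\omega u$ and $G=a^2(\Lambda-u^2)$. The function $\psi=rR$ obeys $\psi_{\rho\rho}+q\psi=0$, where

$$q=\frac{\Phi}{x^2}-\frac{r_{\rho\rho}}{r},\qquad |q-k^2|+r|q_r|\le\frac{CN^2}{r^2}.$$

Wherever $q>0$, the quantity $\mathcal E=|\psi_\rho|^2+q|\psi|^2$ satisfies the standard estimate

$$|d\ln\mathcal E|\le|d\ln q|, \tag{15}$$

because $d\mathcal E=|\psi|^2dq$. It tends to $2p^2|R_h|^2$ at the horizon and to $2k^2(2-\mathcal T)$ at infinity.

Fix $\delta>0$. Choose one wave with $l=j$ and a unit interval of frequencies on which $p=p_*+\delta m+O(1)$ and $u=u_*+O(1)$. By Eq. (2), $\Lambda=u^2+O(m)$. Raising $p$ by $\delta m$ adds at least $\delta^2m^2x^2$ to the nonnegative $\Phi$ of the critical mode, so $q\ge\delta^2m^2-O(m)$. The total variation of $\ln q$ is then bounded independently of $m$, and Eq. (15) gives $\mathcal T\ge c$. Hence

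$$\Gamma\ge c\,e^{-\beta(p_*+\delta m)}, \tag{16}$$

where $c$ depends on $\delta$.

*Shape of the barrier.* For the upper bound we must exclude resonant transmission. Modes with $p_+^2>2p_*^2+\Lambda$ have $p>\sqrt2\,p_*$, $N\le Cp$ and $\mathcal T\le1$. Their total contribution is at most $Ce^{-\beta p_*-cm}$. We may therefore assume

$$p_+^2\le2p_*^2+\Lambda . \tag{17}$$

Suppose that $k>0$ and that $\Phi$ is negative somewhere. We show that it is negative on a single interval $(x_1,x_2)$, that $\Phi/x^2$ is nonincreasing for $x<x_1$, and that $\Phi$ is nondecreasing for $x>x_2$. For $n\ne2$ this is immediate, because Eq. (14) is convex.

For $n=2$, put $v=1/r$ and

$$S(v)=x^2(\Phi/x^2)'=B-\tfrac32\mu m^2v+2Gv^2-\tfrac52\mu\Lambda v^3 .$$

At any point where $dS/dv\ge0$,

$$4\mu\Lambda v\ge4Gv\ge\tfrac32\mu m^2+\tfrac{15}2\mu\Lambda v^2 .$$

This forces $v\le8/15$ and $\Lambda\ge45m^2/16$, and it gives $S\ge B-\frac34\mu m^2v\ge B-\frac25\mu m^2$. Also $2a\omega u=2\omega(\omega-p)\ge-p_+^2/2$ and $F_*<1+a^2/3$. With Eq. (17), these imply

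$$B>\big(\tfrac23a^2+\tfrac{13}{32}\big)m^2>\tfrac25\mu m^2 .$$

So $S>0$ wherever $dS/dv\ge0$, and $S$ changes sign at most once. Hence $\Phi/x^2$ first decreases and then increases, as required.

*Upper bound on the rate.* The quantity $(|R_z|^2+\Phi|R|^2)/x^2$ is nonincreasing for $x<x_1$. Therefore

$$|R_z(x_1)|^2\le2x_1^2p^2|R_h|^2 .$$

The quantity $|R_z|^2+\Phi|R|^2$ is nondecreasing for $x>x_2$. We evaluate it at $r=CN/k$, with $C$ large enough that $\ln q$ has bounded variation beyond this radius. Equation (15) then gives

$$|R_z(x_2)|^2\le CN^2(2-\mathcal T).$$

Let $h$ solve Eq. (1) with $h=1$ and $h_z=0$ at $x_1$, and put $D=h_z(x_2)$. Expanding $R$ in real solutions gives $\mathrm{Im}\,[\overline{R_z(x_1)}R_z(x_2)]=Dp|R_h|^2$. Combining these three relations,

$$|\mathcal T|\le\frac{Cx_1^2N^2|p|}{kD^2}\,(2-\mathcal T). \tag{18}$$

The scaled parameters $(m,\omega,u,\sqrt\Lambda)/N$, subject to $\omega\ge m\ge0$, $\Lambda\ge u_+^2$ and Eq. (17), form a compact set. Remove from it a small open neighborhood of the critical mode. We show that near each remaining point the integrand of Eq. (3) is at most

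$$CN^3(1+1/k)\,e^{-\beta p_*-cN}. \tag{19}$$

If $p>p_*$ at that point, the bound $\mathcal T\le1$ suffices. Otherwise we use the strict form of Eq. (9). It provides a positive step function $w(z)$, with finitely many steps on a bounded interval, such that

$$N^2w^2<-\Phi,\qquad \beta p_++2N\!\int\! w\,dz\ge\beta p_*+cN .$$

Both conditions persist near the point, where $x_1$ is also bounded. Inside the barrier, $h$ and $h_z$ are positive and exceed their counterparts for the step potential. These are explicit combinations of hyperbolic functions. At the outer end of the steps, $h$ and $h_z$ are thus at least $c\,e^{N\int w\,dz}$, and so is $D$.

For $p>0$ we have $2-\mathcal T\le2$. For $p<0$ we must control this factor, and it is enough to show that $kD^2\ge c\,e^{2N\int w\,dz}$. That is clear unless $k/N$ is small. In that case we use $N\le C\sqrt\Lambda$, which holds for all $p<0$. By Eq. (13), $-\Phi\ge\Lambda y/2$ for $4a^2\le y\le\Lambda/(4k^2)$. Integrating $h_{zz}=-\Phi h$ over the part of this range beyond the steps gives $D\ge c\,(N^3/k)\,e^{N\int w\,dz}$, which suffices. The coefficient of $2-\mathcal T$ in Eq. (18) is therefore exponentially small, and $|\mathcal T|\le1$.

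Since $|p/(e^{\beta p}-1)|\le CNe^{-\beta p_+}$, the bound (19) follows. Finitely many neighborhoods cover the compact set. Summing Eq. (19), with $l\le CN$ and an integrable singularity $1/k$, gives at most $Ce^{-\beta p_*-cm}$.

In the removed neighborhood we have $p\ge p_*-\delta m$ and $\mathcal T\le1$, so it contributes at most $Cm^3e^{-\beta(p_*-\delta m)}$. Here $\delta$ can be made arbitrarily small. Together with Eq. (16), this proves Eq. (5) and shows that the emission concentrates at the critical mode, which gives Eq. (6). For $u>0$ the angular operator gives $\Lambda-u^2\ge a^2m^2\langle\cos^2\theta\rangle$, so the emission also concentrates at the equator. ∎

*The prefactor.* Since only modes near the critical one matter, the prefactor follows from the parabolic-barrier formula $\mathcal T\simeq1/(1+e^W)$ [16], as in Ref. [12]. This step is the usual leading semiclassical approximation, and we do not bound its error.

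Let $\zeta=(\nu+2)\Delta(x_*)/(x_*F_*)$, which exceeds two. We expand Eq. (7) about the critical mode and restore the term proportional to $\Lambda-u^2$. With $x_b$ the position of the barrier top, the result is

$$\frac\Phi x\simeq\frac{2m\Delta(x_*)}{\sqrt{F_*}}(p-p_b)+\frac{a^2m^2}{2}(\zeta-2)(x-x_b)^2,$$

$$p_b=p_*+\frac{\sqrt{F_*}}{2mx_*}\Big[\frac{\nu+2}{\zeta-2}(u-u_*)^2+\Lambda-u^2\Big].$$

It follows that $W=\beta(p_b-p)/\vartheta$, where

$$\vartheta=\frac aK\sqrt{2F_*(\zeta-2)} .$$

Equation (12), applied as the barrier shrinks to $x_*$, gives $\vartheta\le x_*^{-1/2}<1$. (The number $\vartheta$ is the Lyapunov exponent of the orbit divided by $2\pi T_H$, so the orbit obeys the bound discussed in Ref. [17].)

Near the equator the angular equation is a harmonic oscillator. Hence

$$\Lambda-u^2\simeq[2(l-j)+1]\sqrt{j^2-a^2k^2},\qquad j^2-a^2k^2\simeq a^2m^2x_*^2\,\frac{\zeta-1}{\nu+1}.$$

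The sum over $j$ has width of order $\sqrt m$ and becomes an integral, with $d\omega\,dj=dp\,du$. The $p$ integral equals $e^{-\beta p_b}\pi\vartheta/(\beta\sin\pi\vartheta)$, the $u$ integral is Gaussian, and the sum over $l-j$ is geometric. We obtain

$$\Gamma\simeq\frac{K\vartheta}{8\pi\sin\pi\vartheta\,\sinh\chi}\left[\frac{Kx_*(\zeta-2)\,m}{(\nu+2)\sqrt{F_*}}\right]^{1/2}e^{-m/T_*},\qquad \chi=\frac{\pi a}{K}\sqrt{\frac{F_*(\zeta-1)}{\nu+1}} . \tag{20}$$

**Discovery Reach:** A nonrotating BH emits heavy particles with the factor $e^{-m/T_S}$. Since $x_*>1$, Eq. (4) gives $F_*<1+\frac{n-1}{n+1}a^2$, and therefore

$$\frac{T_*}{T_S}>(1+a^2)^{\frac1{n+1}}\sqrt{1+\frac{n-1}{n+1}a^2}\;>1 . \tag{21}$$

At fixed BH mass, any nonzero spin thus gives an exponential gain at large $m$. The ratio grows without bound with $a$, but rapidly spinning BHs develop a bar-mode instability [18]. Table I lists spins below the instability thresholds found there.

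| $n$ | $a/r_h$ | $T_*/T_H$ | $T_*/T_S$ | $\gamma_*$ |
|---|---|---|---|---|
| 2 | 0.5 | 1.66 | 1.55 | 1.16 |
| 2 | 0.8 | 2.44 | 2.13 | 1.35 |
| 3 | 0.5 | 1.50 | 1.43 | 1.18 |
| 3 | 0.8 | 2.07 | 1.89 | 1.38 |
| 4 | 0.5 | 1.42 | 1.36 | 1.18 |
| 4 | 0.8 | 1.89 | 1.76 | 1.38 |

*Table I. Effective temperature and Lorentz factor for heavy scalars, from Eqs. (4)–(6).*

Take $n=3$, the benchmark of Ref. [3], with $a=0.8\,r_h$. Equation (20) becomes

$$\Gamma\,r_h\simeq0.092\,\sqrt{mr_h}\;e^{-1.88\,mr_h},$$

whereas the nonrotating BH of the same mass has the factor $e^{-3.56\,mr_h}$. The two exponentials differ by about $10^2$ at $m=10\,T_S$ and $10^4$ at $m=20\,T_S$. The nonrotating BH would reach the temperature $T_*$ only after shrinking to about one thirteenth of its mass.

A sample of $\mathcal N$ BHs that keep their spin for a time $t$ yields $\mathcal N\,\Gamma t$ scalars. To leading logarithmic accuracy, the largest accessible mass rises from $T_S\ln\mathcal N$ to $T_*\ln\mathcal N$. Equivalently, the sample needed at a given mass shrinks from $\mathcal N$ to $\mathcal N^{T_S/T_*}$, which is roughly its square root in our example. The signal also has distinctive kinematics. In the BH rest frame the particles move in the plane normal to the spin, with Lorentz factor $\gamma_*$, whereas a nonrotating BH emits them nearly at rest.

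These results are asymptotic in $m$ and assume a fixed background. The emitted particle must carry a small part of the mass and angular momentum of the BH, which in our example means $m\ll M/6$. For the lightest BHs accessible at a collider, recoil will matter and should reduce the gain. A luminosity forecast for a particular machine would need this correction and a detector simulation, and we make none. We have not treated fields with spin, or the Kerr case $n=0$, where $\Delta'''$ has the opposite sign.

**Summary:** For any number of extra dimensions and any nonzero spin, the production of heavy brane scalars in BH decays is governed by the temperature $T_*$ of Eq. (5). The dominant process is thermal activation over the orbit that corotates with the horizon. Tunneling well below this barrier, including superradiant emission, is exponentially smaller. Since $T_*$ exceeds both $T_H$ and $T_S$, spinning BHs probe heavier particles than the nonrotating analysis suggests, by a factor that reaches about two in mass for classically stable spins.
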